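\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\THH}{\operatorname{THH}}

\title{A computation of $\THH_*(k(1))$ using Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integral homotopy groups of the topological Hochschild homology of the first connective Morava $K$-theory $k(1)=\ell/p$, at every odd prime and for every associative form of $k(1)$. Earlier computations used finite coefficients or inverted $v_1$. The groups in even degrees are cyclic, and the group in degree $2n-1$ can be read from the digits of $n$ in base $p$. We obtain both by duality from the ring $\THH^*(k(1))$, which we show is presented by a sequence of three-term relations.
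\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $p$ be an odd prime, $k(1)=\ell/p$ the first connective Morava $K$-theory, and $K(1)=k(1)[v_1^{-1}]$. In this article, we compute the abelian groups $\THH_*(k(1))$ in all degrees.

For the Adams summand $\ell$, this problem was solved modulo $p$ by McClure and Staffeldt \cite{MS}, and integrally by Angeltveit, Hill and Lawson \cite{AHL}. Ausoni and Rognes \cite{AR} computed the mod $p$ homology of $\THH(k(1))$ and, for $p\geq5$, its homotopy modulo $(p,v_1)$, as the first step in their work on the algebraic $K$-theory of $k(1)$. The groups with coefficients in $H\F_p$ are known at all heights \cite{An11,AHW}, and Angeltveit \cite{An08} computed $\THH_*(K(1))$. So in the Bockstein spectral sequence
\[
\THH_*(k(1);H\F_p)[v_1]\Rightarrow\THH_*(k(1))
\]
one knows the first page, and one knows the target after inverting $v_1$. To our knowledge, the target itself had not been determined.

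There are two difficulties. Since $k(1)$ is not an $E_2$-ring, its multiplication induces no product on this spectral sequence. Moreover, $p$ acts by zero on every page but not on the target, so that every multiplication by $p$ is an extension problem.

The answer, Theorem~\ref{thm:main}, is as follows. For $n\geq1$, write $n=\sum d_ip^i$ in base $p$ and let $N=\max(1,\lfloor\log_pn\rfloor)$. Then
\[
\THH_{2n}(k(1))\cong
\begin{cases}\Z/p^{N+1}&\text{if $p-1$ divides $n$,}\\ \Z/p^N&\text{otherwise.}\end{cases}
\]
The group $\THH_{2n-1}(k(1))$ has order $p^{N-1}$. It has generators $e_2,\dots,e_N$ and relations $pe_s=\sum_{s\to t}e_t$. Here, for $2\leq s<N$, there is an arrow $s\to s+1$ when $d_s=0$, and an arrow $s+1\to s$ when $d_s=p-1$ and $p^s$ does not divide $n$.

To recover a product, we work with the commutative ring $\THH^*(k(1))$. We show that the odd and even parts of $\THH_*(k(1))$ are dual to the kernel and the cokernel of
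\[
\THH^*(k(1))\to\THH^*(K(1)).
\]
We then show that the source is generated, as a $v_1$-complete $\Z_p[v_1]$-algebra, by classes $q_j$ of degree $2p^j$ with the relations
\[
p=v_1q_0^{p-1},\qquad q_1=0,\qquad v_1^{p^j}q_{j+1}=pq_j+\epsilon_jq_{j-1}^p\quad(j\geq1),
\]
after rescaling $v_1$. The $\epsilon_j$ are $p$-adic units. We do not determine them, and the groups do not depend on them. In each degree, these relations reduce to a tridiagonal matrix whose size is governed by the number of digits of $n$.

Section~\ref{sec:thh} collects the general facts that we need on Hochschild homology and cohomology. Section~\ref{sec:review} recalls the known computations for $k(1)$ and $K(1)$, with short proofs that apply to every form. Section~\ref{sec:matrices} computes the cokernels of certain tridiagonal matrices. The duality, the presentation and the groups are obtained in Section~\ref{sec:main}.

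Hochschild cohomology was already used in \cite{AHL} to determine differentials for $\ell$, and Gorenstein duality for $\THH$ was studied by Greenlees \cite{Gr}. In a related direction, Angelini-Knoll and Bay{\i}nd{\i}r \cite{AB} have computed the orders of the algebraic $K$-groups of connective Morava $K$-theory in many degrees.

\subsection{Notations and conventions}

The prime $p$ is odd, $\nu$ is the $p$-adic valuation, and the spectra $S$ and $MU$ are localized at $p$. Algebra means $E_1$-algebra, and all smash products and function spectra are derived. We write:
\begin{itemize}
\item $H$ for $H\F_p$, and $H_*$ for mod $p$ homology;
\item $E(\alpha)$ for an exterior algebra;
\item $\Gamma$ and $\Gamma_{(p)}$ for the divided power algebras over $\F_p$ and $\Z_{(p)}$ on a class of degree $2$, with basis $\gamma_m$ in degree $2m$;
\item $D^\vee$ for $\operatorname{Hom}(D,\Q/\Z)$.
\end{itemize}

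Throughout, $A$ is a \emph{form of $k(1)$}: an $MU$-algebra with $A_*=\F_p[v]$, where $v$ is the image of $v_1\in MU_{2p-2}$. By \cite[Appendix A]{AHW}, every $S$-algebra form of $k(1)$ underlies such an $MU$-algebra. We put $K=A[v^{-1}]$. The bimodule $A/v^r$ is a Postnikov section of $A$, hence an algebra, and $A/v=H$.

\section{Topological Hochschild homology and cohomology}
\label{sec:thh}

\subsection{Products and duality}

Let $R$ be a commutative $S$-algebra, $B$ an $R$-algebra and $M$ a module over $B^e=B\wedge_RB^{op}$. As in \cite[IX]{EKMM}, set
\[
\THH^R(B;M)=M\wedge_{B^e}B,\qquad \THH_R^m(B;M)=\pi_{-m}F_{B^e}(B,M).
\]
We omit $R$ if $R=S$, and $M$ if $M=B$. The following facts are standard.
\begin{itemize}
\item Composition makes $\THH^*_R(B)$ a graded commutative ring. It acts on $\THH_R^*(B;M)$ and $\THH^R_*(B;M)$, naturally in $M$. There are ring maps $R_*\to\THH_R^*(B)\to\THH^*(B)$.
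\item For an algebra map $B\to C$, $\THH^*(B;C)$ is the graded endomorphism ring of the $(B,C)$-bimodule $C$. The maps
\[
\THH^*(B)\to\THH^*(B;C)\leftarrow\THH^*(C)
\]
are ring maps with central images. The two outer rings act on the middle one through these maps.
\item For an algebra map $B\to H$, the spectrum $\THH^R(B;H)$ is an $H$-module, naturally in $B$, and $\THH_R^*(B;H)$ is the linear dual of its homotopy.
\end{itemize}
Let $I$ denote Brown--Comenetz duality, so that $\pi_{-m}IX=(\pi_mX)^\vee$. By adjunction,
\begin{equation}\label{eq:adj}
\THH_m(B;M)^\vee\cong\THH^m(B;IM).
\end{equation}

We use the K\"unneth and universal coefficient spectral sequences of \cite[IV.4]{EKMM}. In particular, there are spectral sequences
\begin{equation}\label{eq:ss}
\operatorname{Tor}^{\pi_*B^e}(B_*,B_*)\Rightarrow\THH_*(B),\qquad
\operatorname{Ext}_{\pi_*B^e}(B_*,B_*)\Rightarrow\THH^*(B),
\end{equation}
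and the second is multiplicative for the Yoneda product.

By B\"okstedt's computation \cite{Bo}, $\THH_*(H)=\F_p[\mu]$ with $|\mu|=2$, and $\THH^*(H)=\Gamma$. The circle action gives a derivation $\sigma$ of
$H_*\THH(H)=H_*H\otimes\F_p[\mu]$. For a suitable choice of $\mu$, we have $\sigma\tau_0=\mu$ and $\sigma\mu=0$, where $\tau_0$ is the Milnor generator of $H_1H$; see \cite[Section 5]{AnR}.

\subsection{Thom spectra}

Let $X$ be a simply connected based CW complex and $G=\Omega X$. Given a based map $f\colon X\to B^2GL_1R$, the Thom spectrum $T$ of $\Omega f$ is an $R$-algebra. Its Hochschild cohomology is described by a conjugation action, as in \cite[Section 5]{Kl}. We write $\pi^*(X)$ for unreduced $p$-local stable cohomotopy.

\begin{proposition}\label{prop:thom}
There is an algebra map $S[G]\to T^e=T\wedge_RT^{op}$ such that $F_{T^e}(T,M)\simeq M^{hG}$, naturally in $M$. The unit $S\to T$ is $G$-equivariant, and the induced map $\pi^*(X)\to\THH_R^*(T)$ is a ring map.
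\end{proposition}
\begin{proof}
The Thom diagonal $T\to T\wedge S[G]$ is an algebra map. For an $S[G]$-module $L$, let $T$ act on $T\wedge L$ on the left through this map, and on the right through the first factor. This functor to $T^e$-modules preserves colimits and takes $S$ to $T$. By the Thom isomorphism, it takes $S[G]$ to a free module of rank one. It is therefore extension of scalars along an algebra map $S[G]\to T^e$. The claims follow by adjunction, the ring map being the effect of the functor on endomorphisms of $S$.
\end{proof}

\section{Review of the results on $k(1)$ and $K(1)$}
\label{sec:review}

Put $x_0=p$. Choose polynomial generators $x_i\in MU_{2i}$ such that $x_{p-1}=v_1$ and the others map to zero in $A_*$. For $i\neq p-1$ the unit of $A$ extends over $MU/x_i$. The product of these extensions is an equivalence of $MU$-modules
\begin{equation}\label{eq:quotient}
MU/(x_i:i\neq p-1)\simeq A.
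\end{equation}
The mod $p$ Hurewicz image of $v_1\in MU_*$ is zero. Hence so is that of $v$, and the $k$-invariant of the spectrum $A/v^2$ is non-zero.

\subsection{Hochschild cohomology of $k(1)$ with coefficients in $H\F_p$}

Put
\[
\bar\Gamma=\Gamma/(\gamma_p)=\bigotimes_{j\neq1}\F_p[\gamma_{p^j}]/(\gamma_{p^j}^p).
\]
It has a basis consisting of the $\gamma_m$ such that the remainder of $m$ modulo $p^2$ is less than $p$. The following groups were computed in \cite[Theorem 5.9]{An11} and, dually, in \cite[Section 2]{AHW}.

\begin{proposition}\label{prop:modv}
The map $\Gamma=\THH^*(H)\to\THH^*(A;H)$ identifies the even part of the target with $\bar\Gamma$. The odd part is a free $\bar\Gamma$-module on one class of degree $2p^2-1$.
\end{proposition}
\begin{proof}
We have $F_{A^e}(A,H)\simeq F_{H^e}(H\wedge_AH,H)$. The homotopy of $H\wedge_AH$ is $\F_p$ in degrees $0$ and $2p-1$, so there is a cofiber sequence of $H$-bimodules
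\[
\Sigma^{2p-1}H\to H\wedge_AH\to H\xrightarrow{\ \kappa\ }\Sigma^{2p}H.
\]
Apply $H\wedge-$ and $H\wedge_A-$ to $\Sigma^{2p-2}A\to A\to H$. As the Hurewicz image of $v$ is zero, we see that $H\wedge H\to H\wedge_AH$ is onto on $\pi_{2p-1}$. If $\kappa$ were zero, we would get a non-zero map from the free bimodule $H\wedge H$ to $\Sigma^{2p-1}H$, which is impossible.

So $\kappa$ is a unit multiple of $\gamma_p$. The annihilator of $\gamma_p$ in $\Gamma$ is $\gamma_p^{p-1}\Gamma\cong\bar\Gamma$, and the long exact sequence gives the result.
\end{proof}

The cofiber sequence $\Sigma^{2p-2}\THH(A)\to\THH(A)\to\THH(A;H)$ now shows, by induction on $m$, that each $\THH_m(A)$ is a finite $p$-group.

\begin{proposition}\label{prop:lift}
Every class of $\bar\Gamma$ lifts to $\THH^*(A)$.
\end{proposition}
\begin{proof}
It suffices to show that the maps
\[
\THH^*_{MU}(H)\to\THH^*(H)\quad\text{and}\quad\THH^*_{MU}(A)\to\THH^*_{MU}(A;H)
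\]
are onto. Indeed, we can then lift a class of $\Gamma$ along the first map, restrict it to $\THH^*_{MU}(A;H)$, lift along the second map, and map to $\THH^*(A)$.

We have $\THH^{MU}(H)\simeq\THH(H)\wedge_{\THH(MU;H)}H$. The ring $\THH_*(MU;H)=H_*(SU)$ is exterior on odd classes, which act by zero on $\F_p[\mu]$. The K\"unneth spectral sequence is thus concentrated in even total degrees, and its edge map $\THH_*(H)\to\THH_*^{MU}(H)$ is injective. Dually, the first map is onto.

By \eqref{eq:quotient}, $\pi_*(H\wedge_{MU}A^{op})$ has a basis of square-free monomials in odd classes. Since $v_1$ acts on it by zero, it embeds in the graded commutative ring $\pi_*(H\wedge_{MU}H)$, so it is an exterior algebra. The K\"unneth spectral sequence for
\[
\THH^{MU}(A;H)\simeq H\wedge_{H\wedge_{MU}A^{op}}H
\]
then shows that $\THH^*_{MU}(A;H)$ is even. Hence the groups $\THH^*_{MU}(A;A/v^r)$ are even and form a tower of surjections. Passing to the limit, the second map is onto.
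\end{proof}

\subsection{Hochschild homology and cohomology of $K(1)$}

We need the following part of Angeltveit's computation \cite{An08}.

\begin{proposition}\label{prop:periodic}
The groups $\THH_*(K)$ and $\THH^*(K)$ are even, and $K_*\to\THH_*(K)$ is injective. The ring $\THH^*(K)$ has a complete multiplicative filtration with associated graded ring $K_*[q]$, where $q$ has filtration $1$ and cohomological degree $2$.
\end{proposition}
\begin{proof}
Through the right unit, $K_*MU$ is an algebra over $v_1^{-1}MU_*/p$ classifying the strict isomorphisms between two formal group laws of height one. By Lazard's theorem it is a filtered union of \'etale algebras (see \cite[6.1 and A2.2]{Ra}), and in particular it is flat. The algebra $\mathcal S=K_*MU\otimes_{MU_*}K_*$ is likewise a filtered union of \'etale $K_*$-algebras. By $p$-typification, it is concentrated in degrees divisible by $2p-2$.

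The K\"unneth spectral sequence for $K^e\simeq(K\wedge MU)\wedge_{MU}K^{op}$ therefore has two lines, and $\pi_*K^e$ is free over $\mathcal S$ on $1$ and a class $\alpha$ of degree $1$. The subring $\mathcal S$ is central, since it is the image of $MU_*MU[v_1^{-1}]$. Also $\alpha^2=0$, since $\mathcal S_2=0$. Thus $\pi_*K^e=\mathcal S\otimes E(\alpha)$.

By \'etaleness, $K_*\otimes^L_{\mathcal S}K_*\simeq K_*$. So the $\operatorname{Tor}$ and $\operatorname{Ext}$ groups in \eqref{eq:ss} can be computed over $K_*\otimes E(\alpha)$. Both lie in even total degrees, and the latter is $K_*[q]$. The two spectral sequences collapse.
\end{proof}

\section{Abelian groups from tridiagonal matrices}
\label{sec:matrices}

This section is purely algebraic. Its result is close to Gansner's description of the Jordan type of a generic nilpotent matrix by families of paths \cite{Ga}.

\begin{definition}
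A \emph{zigzag} $Q$ is a finite interval $V$ of integers, with at most one arrow between any two consecutive vertices and no other arrows. We write $C(Q)$ for the abelian group with generators $e_s$, $s\in V$, and relations
\[
pe_s=\sum_{s\to t}e_t.
\]
We write $c_i(Q)$ for the largest number of vertices that can be covered by at most $i$ disjoint directed paths. A single vertex counts as a path.
\end{definition}

\begin{proposition}\label{prop:smith}
Let $Q$ be a zigzag with $m$ vertices, the smallest being $a$. Let $M$ be a tridiagonal matrix over $\Z_p$, indexed by $V$, such that:
\begin{enumerate}
\item $\nu(M_{s,s})=1$;
\item $\nu(M_{s,s+1}M_{s+1,s})\geq3$;
\item for $\{t,t'\}=\{s,s+1\}$, the entry $M_{t,t'}$ is a unit if $t\to t'$ is an arrow, and has valuation at least $s-a+1$ otherwise.
\end{enumerate}
Then every principal minor of $M$ has valuation equal to its size. The cokernel of $M$ has order $p^m$, and
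\[
\operatorname{coker}M\cong\bigoplus_{i\geq1}\Z/p^{c_i(Q)-c_{i-1}(Q)}\cong C(Q).
\]
\end{proposition}
\begin{proof}
The principal minors $\Delta_t$ on intervals $[s,t]$, for fixed $s$, satisfy
\[
\Delta_{t+1}=M_{t+1,t+1}\Delta_t-M_{t,t+1}M_{t+1,t}\Delta_{t-1}.
\]
Conditions 1 and 2 give the first claim for intervals by induction. Any other principal minor is a product of these.

Consider a non-zero minor of size $m-i$, with rows $r_1<r_2<\cdots$ and columns $r'_1<r'_2<\cdots$. If $r_l\neq r'_l$, the submatrix is block triangular, and one of its diagonal blocks is the single entry $M_{r_l,r'_l}$. So the minor is the product of the entries $M_{r_l,r'_l}$ with $r_l\neq r'_l$ and of principal minors.

The steps $r_l\to r'_l$ with $r_l\neq r'_l$ join consecutive vertices and form disjoint monotone paths, not necessarily in $Q$. Add the vertices that are neither rows nor columns, as one-point paths. The ends of the paths are exactly the vertices that are not rows, so there are $i$ paths. Conversely, $i$ disjoint monotone paths define such a minor: delete their ends from the rows and their starts from the columns. The valuation of the minor is
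\[
\#\{\text{vertices on no path}\}+\sum_{\text{steps }t\to t'}\nu(M_{t,t'}).
\]

Suppose that a path has a step between $s$ and $s+1$ which is not an arrow of $Q$. Remove from this path all its vertices that are at most $s$. This uncovers at most $s-a+1$ vertices, so by condition 3 the valuation does not increase. The least valuation is thus attained by paths in $Q$.

For $i\leq m$, a family of fewer than $i$ paths can be enlarged by splitting a path or adding a vertex. So the least valuation of a minor of size $m-i$ is $m-c_i(Q)$. This determines the Smith normal form and gives the first isomorphism. The matrix defining $C(Q)$ satisfies the three conditions and has determinant $p^m$, which gives the second.
\end{proof}

\section{Topological Hochschild homology of $k(1)$}
\label{sec:main}

We write $Z_w=\THH^{2w}(A)$ and $Z=\bigoplus_{w\in\Z}Z_w$, and we call $w$ the \emph{weight}. We use the same grading on $\bar\Gamma$. The image of $v_1\in MU_*$ in $Z$ has weight $1-p$ and is again denoted by $v$.

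Since $K\wedge_AK\simeq K$, we have $\THH^*(A;K)\cong\THH^*(K)$. So there is a ring map
\[
\iota\colon Z\to\THH^*(K).
\]
We first express $\THH_*(A)$ in terms of $\iota$. We then determine $Z$, and finally compute $\iota$ in each weight.

\subsection{Comparison of $\THH_*(k(1))$ and $\THH^*(k(1))$}

\begin{theorem}\label{thm:duality}
The ring $\THH^*(A)$ is concentrated in even degrees. There are exact sequences, for $n\in\Z$,
\[
0\to\THH_{2n-1}(A)^\vee\to Z_{n+p-1}\xrightarrow{\ \iota\ }\THH^{2(n+p-1)}(K)\to\THH_{2n}(A)^\vee\to0,
\]
compatible with the action of $Z$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:periodic}, some character of $\THH_0(K)$ is non-zero on $1$. By \eqref{eq:adj}, it defines a map of $K$-bimodules $K\to IK$ which is non-zero on $\pi_0$. Both sides have homotopy of dimension one over the graded field $K_*$, so this map is an equivalence.

The map $IK\to IA$ identifies $IA$ with $\tau_{\leq0}IK$ as an $A$-bimodule. Multiplication by $v$ identifies $\Sigma^{2p-2}A$ with $\tau_{\geq1}K$. We obtain a cofiber sequence of $A$-bimodules
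\[
\Sigma^{2p-2}A\xrightarrow{\ v\ }K\to IA,
\]
and hence a long exact sequence
\[
\THH^{m+2p-2}(A)\to\THH^m(K)\to\THH_m(A)^\vee\to\THH^{m+2p-1}(A)\to\THH^{m+1}(K).
\]
Taking $m$ even and negative shows that $\THH^*(A)$ vanishes in odd degrees less than $2p-1$. By Proposition~\ref{prop:lift} and the long exact sequence of $\Sigma^{2p-2}A\to A\to H$, multiplication by $v$ is injective on the odd part of $\THH^*(A)$. It lowers degrees, so the odd part is zero.

The long exact sequence now breaks into four-term sequences. As $v$ is invertible in $\THH^*(K)$, these are the stated ones.
\end{proof}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The even part of $\THH^*(A;A/v^r)$ is $Z/v^r$. In particular $Z/v=\bar\Gamma$.
\item In each weight, the groups $Z/v^r$ are finite and $Z=\lim_rZ/v^r$.
\item The annihilator of $v$ in $Z$ is a free $Z/v$-module on one class of weight $p^2+p-1$.
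\end{enumerate}
\end{lemma}
\begin{proof}
Claim 1 follows from the evenness of $\THH^*(A)$. The groups $\THH^m(A;A/v^r)$ are finite by Proposition~\ref{prop:modv}, and $A\simeq\lim A/v^r$, which gives claim 2. By evenness again, the $Z$-linear boundary map identifies the odd part of $\THH^*(A;H)$ with the annihilator of $v$. This map raises degrees by $2p-1$, so claim 3 follows from Proposition~\ref{prop:modv}.
\end{proof}

\begin{lemma}\label{lem:euler}
For $n\geq1$, the ratio $|\THH_{2n}(A)|/|\THH_{2n-1}(A)|$ is $p^2$ if $p-1$ divides $n$, and $p$ otherwise.
\end{lemma}
\begin{proof}
Let $\chi(w)$ be the length of the cokernel of $\iota$ in weight $w$, minus the length of its kernel. It is zero for $w\leq p-2$. This index is additive under composition. Applying Lemma~\ref{lem:basic} to $v\colon Z_{w+p-1}\to Z_w$ gives
\[
\chi(w+p-1)-\chi(w)=\dim\bar\Gamma_w-\dim\bar\Gamma_{w-p^2}.
\]
The right side is $1$ for $0\leq w\leq p-1$, and $0$ otherwise. Sum over the $w\leq n$ that are congruent to $n$ modulo $p-1$.
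\end{proof}

\subsection{Computation of $\THH^*(k(1))$ modulo $v_1^2$}

The use of $\sigma$ in the next proof is taken from \cite[Section 3]{AR}.

\begin{lemma}\label{lem:p}
The element $p$ does not lie in $v^2Z$.
\end{lemma}
\begin{proof}
Suppose that $p=v^2z$. The action of $z$ on $\THH_*(A)$ lowers degrees by $4p-4$, so $p$ annihilates $\THH_{2p-2}(A)$.

The fiber of $\THH(A)\to\THH(H)$ is $(2p-2)$-connective, so $\mu^{p-1}$ lifts to $\THH_{2p-2}(A)$. The lift extends to a map $\Sigma^{2p-2}S/p\to\THH(A)$. Since $\THH_{2p-1}(H)=0$, its composite to $\THH(H)$ is the product of $\mu^{p-1}$ with the standard map $S/p\to H$. Hence $\tau_0\mu^{p-1}$ is in the image of $H_*\THH(A)$, and so is $\sigma(\tau_0\mu^{p-1})=\mu^p$.

The map $\THH(A)\to\THH(H)$ factors through the $H$-module map $\THH(A;H)\to\THH(H)$. Applying the action of $H$, we find that $\mu^p\in\THH_{2p}(H)$ comes from $\THH_{2p}(A;H)$. That group is zero by Proposition~\ref{prop:modv}, a contradiction.
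\end{proof}

\begin{proposition}\label{prop:low}
We have $Z_0=\Z_p$ and $Z_0\cap v^2Z\subset p^2\Z_p$. There is a class $q_0\in Z_1$, non-zero modulo $v$, such that after multiplying $v$ by a unit of $\Z_p$,
\[
p=vq_0^{p-1},\qquad\THH^*(K)=\Z_p[v^{\pm1},q_0]/(p-vq_0^{p-1}).
\]
For $w\leq p-2$, the $\Z_p$-module $Z_w$ is free on the monomial $v^aq_0^b$ of weight $w$ with $a\geq0$ and $0\leq b\leq p-2$. Every $Z_w$ is finitely generated over $\Z_p$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:duality}, $\iota$ is an isomorphism in weights $w\leq p-2$. Choose $q_0\in Z_1$ representing the class $q$ of Proposition~\ref{prop:periodic}. By that proposition, $Z_0$ is a complete discrete valuation ring with residue field $\F_p$ and uniformizer $vq_0^{p-1}$. Also, $Z_b$ is free over $Z_0$ on $q_0^b$ for $0\leq b\leq p-2$.

By Lemma~\ref{lem:p}, the square of the uniformizer does not divide $p$. So $p$ is a uniformizer and $Z_0=\Z_p$. The ideal $Z_0\cap v^2Z$ does not contain $p$, so it lies in $p^2\Z_p$. The class $q_0$ generates $Z_1$, which maps onto $\bar\Gamma_1\neq0$. Finally, $\iota$ has finite kernel in each weight, which gives finite generation.
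\end{proof}

From now on, $v$ is normalized in this way. The next result supplies the terms $pq_j$ in our relations.

\begin{proposition}\label{prop:pd}
There is a map of graded rings $\phi\colon\Gamma_{(p)}\to Z/v^2$ whose composite to $Z/v$ is onto.
\end{proposition}
\begin{proof}
We first write $A/v^2$ as a Thom spectrum. Let $X=\Omega S^3$ and $G=\Omega X$. By the Hopkins--Mahowald theorem (see \cite{BCS}), $H$ is the Thom spectrum of $\Omega f_0$ for some $f_0\colon X\to B^2GL_1S$. Stably, $X_+$ splits as $\bigvee_{m\geq0}S^{2m}$. So we can choose a based map $f_1\colon X\to\Omega^\infty\Sigma^{2p}S$ whose Hurewicz image generates $H^{2p}(X;\Z_{(p)})$.

Let $R=S\vee\Sigma^{2p-2}S$ be the trivial commutative square-zero extension, so that $gl_1R\simeq gl_1S\times\Sigma^{2p-2}S$. Let $T$ be the Thom spectrum over $R$ of $\Omega(f_0,f_1)$. Then $T\wedge_RS\simeq H$, and there is a cofiber sequence
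\[
\Sigma^{2p-2}H\to T\to H\to\Sigma^{2p-1}H.
\]
As a local system of spectra on $G$, the $R$-module classified by $\Omega f_1$ is the extension of $S$ by $\Sigma^{2p-2}S$ with class $\pm\Omega f_1$. So the last map is, up to sign, the product of the Thom class with the class of $\Omega f_1$ in $H^{2p-1}(G;\F_p)$.

This class is the cohomology suspension of a generator of $H^{2p}(X;\F_p)$. It is non-zero, because the Dyer--Lashof class in $H_{2p-1}(\Omega^2S^3)$ suspends to the $p$-th power of the generator of $H_2(\Omega S^3)$; see \cite[III]{CLM}. Thus $T$ has a non-zero $k$-invariant.

By \cite[Example 4.2]{DS}, there are exactly two $S$-algebras, up to equivalence, whose homotopy is exterior over $\F_p$ on a class of degree $2p-2$. One is the trivial square-zero extension, whose $k$-invariant is zero. Hence $T\simeq A/v^2$ as $S$-algebras.

Proposition~\ref{prop:thom} now gives ring maps
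\[
\pi^*(X)\to\THH_R^*(T)\to\THH^*(T)\to\THH^*(A;A/v^2).
\]
We claim that in even degrees the first map factors through the surjection $\pi^{2*}(X)\to H^{2*}(X;\Z_{(p)})=\Gamma_{(p)}$. Since $\pi_{2i}S=0$ for $0<i\leq p-1$, a class of degree $2m$ in the kernel vanishes on the $(2m+2p-2)$-skeleton of $X$. The spectrum $T^{hG}$ consists of the sections of a local system on $X$ whose fiber has no homotopy above degree $2p-2$. So restriction to that skeleton is injective on $\pi_{-2m}T^{hG}$. This proves the claim, and defines $\phi$ by Lemma~\ref{lem:basic}.

By base change, $\THH^*_R(T;H)\cong\THH^*(H)$. So the composite to $\THH^*(A;H)$ factors as
\[
\pi^*(X)\to\pi_{-*}H^{hG}\cong\THH^*(H)\to\THH^*(A;H),
\]
the last map being that of Proposition~\ref{prop:modv}. The connected group $G$ acts trivially on $H$, whose space of automorphisms is discrete. The first map is therefore the Hurewicz map to $H^*(X;\F_p)$, which is onto.
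\end{proof}

\subsection{A presentation of $\THH^*(k(1))$}

Call a sequence $z_j\in Z_{p^j}$, $j\geq0$, \emph{admissible} if $z_0=q_0$, $z_1=0$, and $z_j\notin vZ$ for $j\geq2$. Such sequences exist because $Z/v=\bar\Gamma$. For $m=\sum m_ip^i$ in base $p$, put $z^{(m)}=\prod z_i^{m_i}$.

\begin{lemma}\label{lem:span}
Let $(z_j)$ be admissible.
\begin{enumerate}
\item The $\Z_p$-module $Z_w$ is spanned by the $v^az^{(m)}$ with $a\geq0$, $m=w+a(p-1)\geq0$ and $m_1=0$.
\item For $j\geq1$ there are $c_j\in p\Z_p^\times$ and $a_{j,i}\in\Z_p$ such that
\begin{equation}\label{eq:rough}
z_{j-1}^p=c_jz_j+\sum_{i>j}a_{j,i}\,v^{(p^i-p^j)/(p-1)}z_i.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The $z^{(m)}$ with $m_1=0$ lift a basis of $Z/v$, so the span in claim 1 is $v$-adically dense. It is finitely generated over $\Z_p$, hence compact, hence closed. This proves claim 1.

Consider such a monomial of weight $p^j$. If $m\geq p^{j+1}$, then $a\geq p^j$. Otherwise the monomial is the product of $z_j$ with an element of $Z_0\cap v^aZ$. By Proposition~\ref{prop:low},
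\begin{align}
Z_{p^j}&=\Z_pz_j+v^{p^j}Z_{p^{j+1}},\label{eq:span1}\\
Z_{p^j}\cap v^2Z&\subset p^2\Z_pz_j+v^{p^j}Z_{p^{j+1}}.\label{eq:span2}
\end{align}
Iterating \eqref{eq:span1} proves claim 2 for $j=1$, where $c_1$ is arbitrary.

For $j\geq2$, \eqref{eq:span1} shows that $\phi(\gamma_{p^j})$ is a unit multiple of $z_j$ in $Z/v^2$. This also holds for $j=1$: the ring $Z/v^2$ is zero in weight $p$, since $\bar\Gamma_p=\bar\Gamma_{2p-1}=0$. In $\Gamma_{(p)}$ we have
\[
\gamma_{p^{j-1}}^p=\frac{(p^j)!}{((p^{j-1})!)^p}\,\gamma_{p^j},
\]
and the coefficient has valuation $1$. So $z_{j-1}^p\in p\Z_p^\times z_j+v^2Z$ for $j\geq2$. Apply \eqref{eq:span2}, and then iterate \eqref{eq:span1}.
\end{proof}

Let $\mathcal P$ be the $v$-adic completion, in each weight, of $\Z_p[v,Y_0,Y_2,Y_3,\dots]$, where $Y_j$ has weight $p^j$. Put $Y_1=0$. An admissible sequence defines a surjection $\mathcal P\to Z$ with $Y_j\mapsto z_j$. For any choice of relations \eqref{eq:rough}, its kernel $J$ contains
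\[
\rho_0=p-vY_0^{p-1},\qquad
\rho_j=Y_{j-1}^p-c_jY_j-\sum_{i>j}a_{j,i}\,v^{(p^i-p^j)/(p-1)}Y_i\quad(j\geq1).
\]

\begin{lemma}\label{lem:relations}
The ideal $J$ is the closure of the ideal $J'$ generated by the $\rho_j$. Every $a_{j,j+1}$ is a unit.
\end{lemma}
\begin{proof}
For the first claim it suffices to show that $J=J'+vJ$. The kernel of $\mathcal P/v\to\bar\Gamma$ is generated by $p$ and the $Y_j^p$, hence by the reductions of the $\rho_j$. So any element of $J$ is congruent modulo $J'$ to an element $vg$. The image of $g$ in $Z$ is annihilated by $v$. Now
\[
\rho_2+\frac{c_2}{p}Y_2\rho_0=v\theta,\qquad\text{where}\quad\theta\equiv-\frac{c_2}{p}Y_0^{p-1}Y_2\pmod v.
\]
The image of $\theta$ in $Z$ has weight $p^2+p-1$, is annihilated by $v$, and is non-zero modulo $v$. By Lemma~\ref{lem:basic}, it generates the annihilator of $v$. Thus $g\in\theta\mathcal P+J$ and $vg\in J'+vJ$.

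For the second claim, fix $r\geq1$. Let $\lambda\colon\mathcal P_1\to\F_p^r$ record, modulo $p$, the coefficients of the monomials $v^{(p^i-1)/(p-1)}Y_i$ for $2\leq i\leq r+1$. This map is continuous and onto, and $\lambda(Y_0)=0$. Since $Z_1=\Z_pq_0$, we have $\mathcal P_1=\Z_pY_0+J_1$. So $\lambda(J'_1)=\lambda(J_1)=\F_p^r$.

The multiples of $\rho_0$, and those of $\rho_j$ for $j>r$, map to zero under $\lambda$. For $1\leq j\leq r$, the multiples of $\rho_j$ map to multiples of
\[
(0,\dots,0,a_{j,j+1},\dots,a_{j,r+1}).
\]
These $r$ vectors span $\F_p^r$ and form a triangular matrix. Its diagonal entries are therefore non-zero.
\end{proof}

\begin{theorem}\label{thm:ring}
There are an admissible sequence $(q_j)$ and units $\epsilon_j\in\Z_p^\times$ such that
\begin{equation}\label{eq:three}
v^{p^j}q_{j+1}=pq_j+\epsilon_jq_{j-1}^p\qquad(j\geq1).
\end{equation}
Together with $p=vq_0^{p-1}$, these relations topologically generate the kernel of the surjection $\mathcal P\to\THH^*(A)$, $Y_j\mapsto q_j$.
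\end{theorem}
\begin{proof}
Suppose that $q_0,\dots,q_j$ have been chosen, with $j\geq1$, and extend them to an admissible sequence. The last two lemmas give $q_{j-1}^p=c_jq_j+v^{p^j}y$, with $c_j\in p\Z_p^\times$ and $y\notin vZ$. Put $\epsilon_j=-p/c_j$ and $q_{j+1}=\epsilon_jy$. This constructs the sequence. The last claim is Lemma~\ref{lem:relations} applied to $(q_j)$ and the relations \eqref{eq:three}.
\end{proof}

\subsection{Computing the groups $\THH_*(k(1))$}

Let $\mathcal O=\Z_p[\varpi]/(\varpi^{p-1}-p)$, graded by $\Z/(p-1)$ with $\varpi$ in degree $1$. By Proposition~\ref{prop:low}, setting $v=1$ and $q_0=\varpi$ identifies $\THH^{2w}(K)$ with the component $\mathcal O_w$. Then $\iota$ becomes a ring map $Z\to\mathcal O$, which we write $z\mapsto\bar z$.

\begin{lemma}\label{lem:val}
For $j\geq2$, we have $\bar q_j\in p^{j-1}\varpi\,\Z_p^\times$.
\end{lemma}
\begin{proof}
By \eqref{eq:three}, $\bar q_2=\epsilon_1p\varpi$ and $\bar q_3=p\bar q_2$. For $j\geq3$, induction shows that $\bar q_{j-1}^{\,p}$ is a unit times $p^{p(j-2)+1}\varpi$. As $p$ is odd, $p(j-2)+1>j$. So $\bar q_{j+1}$ is a unit times $p\bar q_j$.
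\end{proof}

Fix $n=\sum d_ip^i\geq1$, written in base $p$, and put $N=\max(1,\lfloor\log_pn\rfloor)$. Let $z\in Z$ be a monomial of weight greater than $n$. There are unique integers $a\geq0$ and $b=b(z)\in[0,p-2]$ such that
\[
\langle z\rangle=v^aq_0^bz
\]
has weight $n+p-1$. By Proposition~\ref{prop:low}, $v^aq_0^b$ generates $Z$ in its weight. So every multiple of $z$ of weight $n+p-1$ lies in $\Z_p\langle z\rangle$. More precisely, for a monomial $y$ of non-negative weight,
\begin{equation}\label{eq:bracket}
\langle yz\rangle=\varpi^{b(yz)-b(z)}\,\bar y\,\langle z\rangle,
\end{equation}
and the coefficient lies in $\Z_p$. For $s\geq2$, put
\[
t_s=\prod_{i\geq s}q_i^{d_i},\qquad g_s=\langle q_st_s\rangle,\qquad b_s=b(q_st_s).
\]
If $p^2$ divides $n$, put also $g_*=q_0^{p-1}t_2\in Z_{n+p-1}$.

\begin{lemma}\label{lem:tri}
There are $\alpha_s,\beta_s\in\Z_p$ such that
\begin{equation}\label{eq:tri}
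pg_s=\alpha_sg_{s+1}+\beta_{s-1}g_{s-1}\qquad(s\geq2),
\end{equation}
the last term being absent for $s=2$. For $s\geq2$, they satisfy:
\begin{itemize}
\item $\alpha_s=1$ if $d_s=0$, and $\nu(\alpha_s)\geq s-1$ otherwise;
\item $\beta_s$ is a unit if $d_s=p-1$, and $\nu(\beta_s)\geq s-1$ otherwise;
\item $\nu(\alpha_s\beta_s)\geq3$.
\end{itemize}
The $\Z_p$-module $Z_{n+p-1}$ is generated by $g_2,\dots,g_{N+1}$, together with $g_*$ if $p^2$ divides $n$.
\end{lemma}
\begin{proof}
Multiply \eqref{eq:three}, for $j=s$, by $t_s$. We have
\[
q_{s+1}t_s=q_s^{d_s}\cdot q_{s+1}t_{s+1},\qquad
q_{s-1}^pt_s=q_{s-1}^{p-1-d_{s-1}}\cdot q_{s-1}t_{s-1}\quad(s\geq3),
\]
and $q_1=0$. By \eqref{eq:bracket}, we obtain \eqref{eq:tri} with
\[
\alpha_s=\varpi^{b_s-b_{s+1}}\,\bar q_s^{\,d_s},\qquad
\beta_s=-\epsilon_{s+1}\varpi^{b_{s+1}-b_s}\,\bar q_s^{\,p-1-d_s}.
\]
We have $b_{s+1}-b_s\equiv d_s$ modulo $p-1$, so $b_s=b_{s+1}$ when $d_s$ is $0$ or $p-1$. In general $|b_s-b_{s+1}|\leq p-2$. By Lemma~\ref{lem:val}, a coefficient containing a factor $\bar q_s$ has valuation greater than $s-2$, and this valuation is an integer. Finally, $\nu(\alpha_s\beta_s)=(p-1)(s-1)+1\geq3$.

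By Lemma~\ref{lem:span}, $Z_{n+p-1}$ is spanned by monomials $v^aq^{(m)}$ with $m\geq n+p-1$ and $m_1=0$. For these, $m-m_0$ is a multiple of $p^2$ which is at least $n$. If it equals $n$, the monomial is $g_*$. Otherwise, the highest position $s$ at which the digits of $m$ and $n$ differ satisfies $s\geq2$ and $m_s>d_s$. Then $q_st_s$ divides $q^{(m)}$, and the monomial lies in $\Z_pg_s$. For $s>N$ we have $\alpha_s=1$, so \eqref{eq:tri} expresses $g_{s+1}$ in terms of the earlier generators.
\end{proof}

\begin{proposition}\label{prop:even}
The group $\THH_{2n}(A)$ is cyclic, of order $p^{N+1}$ if $p-1$ divides $n$, and $p^N$ otherwise. The group $\THH_{2n-1}(A)$ has order $p^{N-1}$ and is isomorphic to
\[
D=Z_{n+p-1}/\Z_pg_{N+1}.
\]
\end{proposition}
\begin{proof}
The element $\bar g_{N+1}=\varpi^{b_{N+1}}\bar q_{N+1}$ generates $\mathcal O_n\cap p^N\varpi\mathcal O$ over $\Z_p$. There are other generators only if $N\geq2$, and then $d_N\geq1$. In that case $\bar g_s$ is divisible by $\bar q_s\bar q_N$ for $2\leq s\leq N$, and $\bar g_*$ is divisible by $p\bar q_N$. By Lemma~\ref{lem:val}, these all lie in $p^N\varpi\mathcal O$.

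So the image of $\iota$ in weight $n+p-1$ is $\Z_p\bar g_{N+1}$. Its index in $\mathcal O_n\cong\Z_p$ is $p^{N+1}$ or $p^N$ as stated, and the kernel of $\iota$ maps isomorphically to $D$. A finite abelian group is isomorphic to its dual, so Theorem~\ref{thm:duality} and Lemma~\ref{lem:euler} finish the proof.
\end{proof}

\begin{definition}
The zigzag $Q_n$ has vertices $2,\dots,N$. For $2\leq s<N$, it has an arrow $s\to s+1$ if $d_s=0$, and an arrow $s+1\to s$ if $d_s=p-1$ and $p^s$ does not divide $n$.
\end{definition}

\begin{proposition}\label{prop:odd}
The group $D$ is isomorphic to $C(Q_n)$.
\end{proposition}
\begin{proof}
Both groups have order $p^{N-1}$, so it suffices to show that $D$ is a quotient of a group isomorphic to $C(Q_n)$.

Suppose that $p^2$ does not divide $n$. Then $D$ is generated by $g_2,\dots,g_N$. These satisfy \eqref{eq:tri} for $2\leq s\leq N$, with $g_{N+1}=0$. By Lemma~\ref{lem:tri}, the matrix of these relations satisfies the conditions of Proposition~\ref{prop:smith} for $Q_n$, and we are done.

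Now suppose that $r=\nu(n)\geq2$, so that $t_2=\dots=t_r$ has weight $n$. In $Z_{n+p-1}$ we have
\[
g_2=v^{p+1}q_0^{p-2}q_2t_2=\epsilon_1vq_0^{2p-2}t_2=\epsilon_1pg_*.
\]
For $2\leq s<r$ we have $\alpha_s=1$ and $\nu(\beta_s)\geq3$. So \eqref{eq:tri} gives, by induction,
\begin{equation}\label{eq:chain}
g_s\in p^{s-1}\Z_pg_*\qquad(2\leq s\leq r).
\end{equation}

We need one more relation. Apply Lemma~\ref{lem:tri} to $n'=n-p+1$, and mark the resulting data with primes. The digits of $n'$ are $d_r-1$ in position $r$, and $d_s$ in positions $s>r$. Hence $g'_r=t_r$ and $g'_{r+1}=vg_{r+1}$ in $Z_n$. Cramer's rule, applied to the relations \eqref{eq:tri} for $n'$ and $2\leq s\leq r$, gives
\[
\Delta_r\,g'_r=\Delta_{r-1}\,\alpha'_r\,g'_{r+1}.
\]
Here $\Delta_s$ is the principal minor on $[2,s]$, and $\Delta_1=1$. By Proposition~\ref{prop:smith}, $\nu(\Delta_s)=s-1$. Multiplying by $q_0^{p-1}$, we get $\Delta_rg_*=p\Delta_{r-1}\alpha'_rg_{r+1}$. So for the unit $u=p\Delta_{r-1}/\Delta_r$, the element
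\[
h=g_*-u\alpha'_rg_{r+1}
\]
satisfies $p^{r-1}h=0$.

With \eqref{eq:chain}, this shows that $\beta_rg_r\in p^{r-1}\alpha'_r\beta_r\Z_pg_{r+1}$. The coefficient $\alpha'_r$ is a unit only if $d_r=1$, and $\beta_r$ is a unit only if $d_r=p-1$. Since $p$ is odd, these cases exclude each other. Thus $\beta_rg_r\in p^2\Z_pg_{r+1}$, and the relation \eqref{eq:tri} for $s=r+1$ becomes
\[
c\,g_{r+1}=\alpha_{r+1}g_{r+2}\qquad\text{with }\nu(c)=1.
\]

The group $D$ is generated by $h$ and $g_{r+1},\dots,g_N$. Let $Q'$ be the restriction of $Q_n$ to $[r+1,N]$. Proposition~\ref{prop:smith} applies to the relations for $r<s\leq N$, with the first one rewritten as above. So $D$ is a quotient of $\Z/p^{r-1}\oplus C(Q')$. This group is $C(Q_n)$, because $Q_n$ is the disjoint union of $2\to\dots\to r$ and $Q'$.
\end{proof}

Propositions~\ref{prop:even}, \ref{prop:odd} and~\ref{prop:smith} together give our main result.

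\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and $A$ any form of $k(1)$. Then $\THH_0(A)=\Z/p$. For $n\geq1$ and $N=\max(1,\lfloor\log_pn\rfloor)$,
\begin{align*}
\THH_{2n}(A)&\cong
\begin{cases}\Z/p^{N+1}&\text{if $p-1$ divides $n$,}\\ \Z/p^N&\text{otherwise,}\end{cases}\\
\THH_{2n-1}(A)&\cong C(Q_n)\cong\bigoplus_{i\geq1}\Z/p^{c_i(Q_n)-c_{i-1}(Q_n)}.
\end{align*}
In particular, these groups do not depend on the form $A$.
\end{theorem}

For $N\geq2$, the group $\THH_{2n-1}(A)$ is $\Z/p^{N-1}$ when $n=p^N$, and $(\Z/p)^{N-1}$ when $n=1+p+\dots+p^N$. So both the exponents and the ranks of the odd groups are unbounded.

Theorems~\ref{thm:duality} and~\ref{thm:ring} also describe the action of $v_1$, and of all of $\THH^*(A)$, in terms of the units $\epsilon_j$. The surjection in Theorem~\ref{thm:duality} is dual to $\THH_{2n}(A)\to\THH_{2n}(K)$, and $\THH_*(K)$ is even. Hence the $v_1$-power torsion in $\THH_*(A)$ is exactly the odd part.

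We make no claim at $p=2$. There the two terms compared in the proof of Lemma~\ref{lem:val} would have the same valuation for $j=3$.

\appendix
\section{Appendix: table of the first groups}

Put $e=1$ if $p-1$ divides $n$, and $e=0$ otherwise.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Range & $\THH_{2n}$ & Arrows of $Q_n$ & $\THH_{2n-1}$\\\hline
$1\leq n<p^2$ & $\Z/p^{1+e}$ & none & $0$\\\hline
$p^2\leq n<p^3$ & $\Z/p^{2+e}$ & none & $\Z/p$\\\hline
$p^3\leq n<p^4$ & $\Z/p^{3+e}$ & none & $(\Z/p)^2$\\
 & & one & $\Z/p^2$\\\hline
$p^4\leq n<p^5$ & $\Z/p^{4+e}$ & none & $(\Z/p)^3$\\
 & & one, or two in opposite directions & $\Z/p^2\oplus\Z/p$\\
 & & two in the same direction & $\Z/p^3$\\\hline
\end{tabular}
\end{center}

\end{document}
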